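\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{On the first failure of Martin's axiom for linked posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak m_k$ be the least cardinal at which Martin's axiom fails
for $\sigma$-$k$-linked posets. We prove that $\mathfrak m_k$ can be
singular, and indeed can be any cardinal of uncountable cofinality.
Moreover, $\mathfrak m_2,\mathfrak m_3,\dots$ can be any strictly
increasing sequence of such cardinals. The failures are witnessed by
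posets that cover a set of reals by $k$-branching trees, and for these
witnesses we find exactly how often a singular value can repeat. The
models are finite support iterations of ccc posets, and no large
cardinals are used.
\end{abstract}
\maketitle

\section{Introduction}

For a class of posets, $\MA_\mu$ says that any $\mu$ dense subsets of a
poset in the class are met by a single filter. A subset of a poset $P$ is
\emph{$k$-linked} if any $k$ of its members, not necessarily distinct, have
a common lower bound in $P$. It is \emph{centered} if it is $k$-linked for
all $k$. A \emph{$k$-linking} of $P$ is a function $c:P\to\omega$ with
$k$-linked fibres, and $P$ is \emph{$\sigma$-$k$-linked} if it has one. For
$k=2$ one simply says $\sigma$-linked. We write $\mathfrak m$ for the least
$\mu$ such that $\MA_\mu$ fails for ccc posets. For $2\le k<\omega$ we write
$\mathfrak m_k$ for the least $\mu$ such that it fails for
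$\sigma$-$k$-linked posets. By Bell's theorem \cite{Bell}, the corresponding
cardinal for $\sigma$-centered posets is the pseudo-intersection number
$\mathfrak p$. Thus
\[
\aleph_1\le\mathfrak m\le\mathfrak m_2\le\mathfrak m_3\le\dots
\le\mathfrak p\le\mathfrak c .
\]

The two ends of this hierarchy behave differently. The cardinal
$\mathfrak p$ is regular. Fremlin and Miller showed that $\mathfrak m$ has
uncountable cofinality (see \cite{Fremlin,Kunen88}), but Kunen
\cite{Kunen88} proved that it can be singular of cofinality $\omega_1$. His
counterexample is a poset for splitting a gap. The axioms in between are
known to be distinct; see Barnett \cite{Barnett}, and Avil\'es and
Todorcevic \cite{AT} for their connection with multiple gaps. Whether the
cardinals $\mathfrak m_k$ must be regular appears to have remained open. We
answer this and find all their possible values.

\begin{theorem}\label{one}
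Assume GCH and let $2\le k<\omega$. An infinite cardinal $\lambda$ is the
value of $\mathfrak m_k$ in some ccc forcing extension if and only if
$\cf(\lambda)>\omega$.
\end{theorem}

The counterexamples to $\MA_\lambda$ are very concrete. For $n<\omega$, call
$Y\subset n^\omega$ \emph{$k$-ary} if
\[
|\{y(|s|): s\subset y\in Y\}|\le k\quad\text{for every }s\in n^{<\omega}.
\]
These are the sets of branches that occur in the $k$-localization property
of Newelski and Ros\l anowski \cite{NR}. Let $\mathfrak n_k$ be the least
size of a subset of $(k+1)^\omega$ that is not a countable union of $k$-ary
sets. It is well known that $\mathfrak m_k\le\mathfrak n_k$. We make these
two cardinals equal for all $k$ at once, and we characterize the sequences
of values for which this can be done.

\begin{definition}\label{adm}
A nondecreasing sequence $\langle\lambda_k:2\le k<\omega\rangle$ of
cardinals of uncountable cofinality is \emph{admissible} if $k<ij$ whenever
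$i,j,k\ge2$, $\lambda_k$ is singular, $\lambda_i>\cf(\lambda_k)$ and
$\lambda_j\ge\lambda_k$.
\end{definition}

If no singular value is repeated, then $j\ge k$ in this definition, so the
sequence is admissible. A singular value of $\lambda_2$ may be repeated as
$\lambda_3$, but not as $\lambda_4$.

\begin{theorem}\label{two}
Assume GCH. A sequence $\langle\lambda_k:2\le k<\omega\rangle$ is
admissible if and only if some ccc poset forces
$\mathfrak m_k=\mathfrak n_k=\lambda_k$ for all $k\ge2$.
\end{theorem}

As in Kunen's model, and in the model of Dow and Shelah \cite{DS} in which
the splitting number is singular, the witness of singular size is a union
of blocks of increasing size. The main point here is that it survives an
arbitrary iteration of small linked posets. We show this by applying the
$\Delta$-system lemma first within each block and then to the resulting
roots. The bound $k<ij$ comes from taking $j$ conditions from each of $i$
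blocks. Our conventions on iterated forcing are those of \cite{KunenBook}.
In particular, posets may be preorders and have a largest element.

\section{Bounds on $\mathfrak m_k$ and $\mathfrak n_k$}

This section is carried out in ZFC and proves the necessity of the
conditions in Theorems \ref{one} and \ref{two}. We begin with two standard
facts.

\begin{lemma}\label{small}
Let $P$ be a poset and $\mu$ an infinite cardinal. Let $Z\subset P$, let
$\mathcal D$ be a family of dense subsets of $P$, and suppose that
$|Z|,|\mathcal D|\le\mu$. Then there is $Q$ with $Z\subset Q\subset P$ and
$|Q|\le\mu$ such that
\begin{enumerate}
\item each finite subset of $Q$ with a lower bound in $P$ has one in $Q$,
and
\item $D\cap Q$ is dense in $Q$ for each $D\in\mathcal D$.
\end{enumerate}
Every $k$-linking of $P$ restricts to a $k$-linking of $Q$, and $Q$ is ccc
if $P$ is.
\end{lemma}

\begin{proof}
Close $Z$, together with the largest element of $P$, under functions that
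choose the required lower bounds and extensions. The last sentence follows
from (1).
\end{proof}

A filter on $Q$ generates one on $P$. So to verify $\MA_\mu$ for any of our
classes, it suffices to consider posets of size at most $\mu$.

\begin{lemma}\label{centered}
Every $\sigma$-$k$-linked poset of size less than $\mathfrak m_k$ is
$\sigma$-centered.
\end{lemma}

\begin{proof}
Let $P$ be such a poset, with $k$-linking $c$. Order $P^{<\omega}$ by
putting $t\le s$ if $|t|\ge|s|$ and $t(n)\le s(n)$ for all $n<|s|$. The map
$s\mapsto c\circ s$ shows that $P^{<\omega}$ is $\sigma$-$k$-linked. For each
$p\in P$, the sequences with an entry below $p$ form a dense set. If a
filter $G$ meets all these sets, then the sets
$\{p:(\exists s\in G)\ s(n)\le p\}$, for $n<\omega$, are centered and cover
$P$.
\end{proof}

The next proof is the argument of Fremlin and Miller for $\mathfrak m$.

\begin{proposition}\label{cof}
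For each $k\ge2$, the cofinality of $\mathfrak m_k$ is uncountable.
\end{proposition}

\begin{proof}
Suppose that $\lambda=\mathfrak m_k$ has countable cofinality. Since
$\mathfrak p\ge\lambda$ is regular and uncountable, $\mathfrak p>\lambda$.
Let $P$ be $\sigma$-$k$-linked of size at most $\lambda$. By Lemma
\ref{small}, it is a countable union of $\sigma$-$k$-linked subposets of
size less than $\lambda$. By Lemma \ref{centered}, $P$ is $\sigma$-centered.
Bell's theorem now gives $\MA_\lambda$ for $P$, which contradicts the
definition of $\mathfrak m_k$.
\end{proof}

Note that a set is $k$-ary if and only if all its finite subsets are, and
that the closure of a $k$-ary set is $k$-ary. For $Y\subset n^\omega$ we
write $Y\rest m=\{y\rest m:y\in Y\}$.

\begin{lemma}\label{merge}
Let $i\ge2$ and $j\ge1$. Let $\mathcal K$ be a family of fewer than
$\mathfrak m_i$ pairwise disjoint compact $j$-ary subsets of $n^\omega$.
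Then $\bigcup\mathcal K$ is a countable union of $ij$-ary sets.
\end{lemma}

\begin{proof}
Let $P$ consist of the finite $u\subset\mathcal K$ such that $\bigcup u$ is
$ij$-ary, ordered by reverse inclusion. For $u\in P$, use compactness to
choose $m$ such that the sets $K\rest m$, for $K\in u$, are pairwise
disjoint. Give $u$ the color $(m,(\bigcup u)\rest m)$. There are countably
many colors.

Suppose that $u_1,\dots,u_i$ have the same color, and let
$Y=\bigcup(u_1\cup\dots\cup u_i)$. Since $Y\rest m=(\bigcup u_1)\rest m$, the
set $Y$ splits in at most $ij$ directions at any node of length less than
$m$. A node of length at least $m$ lies on the tree of at most one member of
each $u_l$, so $Y$ splits in at most $ij$ directions there as well. Hence
$P$ is $\sigma$-$i$-linked.

By Lemma \ref{centered}, $P$ is the union of centered sets $P_t$, for
$t<\omega$. The sets $\bigcup\{K:\{K\}\in P_t\}$ are $ij$-ary and cover
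$\bigcup\mathcal K$.
\end{proof}

Applying this to a family of singletons, with $j=1$, gives the following.

\begin{corollary}\label{lower}
Every subset of $n^\omega$ of size less than $\mathfrak m_k$ is a countable
union of $k$-ary sets. In particular, $\mathfrak m_k\le\mathfrak n_k$.
\end{corollary}

At a singular cardinal, Lemma \ref{merge} can be applied twice.

\begin{theorem}\label{bound}
Let $\lambda$ be singular and $i,j\ge2$. If $\mathfrak m_j\ge\lambda$ and
$\mathfrak m_i>\cf(\lambda)$, then $\mathfrak n_k>\lambda$ for all
$k\ge ij$.
\end{theorem}

\begin{proof}
Put $\nu=\cf(\lambda)$ and let $X\subset(k+1)^\omega$ have size at most
$\lambda$. Split $X$ into $\nu$ sets of size less than $\lambda$ and apply
Corollary \ref{lower} to each. This partitions $X$ into $j$-ary sets
$Y_\alpha$, for $\alpha<\nu$. We next break these into pieces with disjoint
closures.

Let $S_\alpha$ consist of the pairs $(C,F)$ where $C\subset(k+1)^\omega$ is
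clopen and $F\subset C\cap Y_\alpha$ is finite. An extension shrinks $C$ and
enlarges $F$. Conditions with the same $C$ form a centered set, so
$S_\alpha$ is $\sigma$-centered. Let $S$ be the finite support product,
indexed by $\nu\times\omega$, with factor $S_\alpha$ at $(\alpha,t)$. Since
$\nu\le\mathfrak c$, the poset $S$ is $\sigma$-centered by the
Hewitt--Marczewski--Pondiczery theorem. Write
$(C^p_{\alpha,t},F^p_{\alpha,t})$ for the coordinates of $p\in S$. The
following sets are dense:
\begin{enumerate}
\item $\{p:(\exists t)\ x\in F^p_{\alpha,t}\}$, for $\alpha<\nu$ and
$x\in Y_\alpha$;
\item $\{p:C^p_{\alpha,t}\cap C^p_{\beta,t}=\emptyset\}$, for
$\alpha<\beta<\nu$ and $t<\omega$.
\end{enumerate}
For (1), use a coordinate outside the support. For (2), note that the finite
sets $F^p_{\alpha,t}$ and $F^p_{\beta,t}$ are disjoint.

As $\mathfrak p\ge\lambda$ is regular, $\mathfrak p>\lambda$. So a filter
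$G$ meets all these dense sets. Let $K_{\alpha,t}$ be the closure of
$\bigcup_{p\in G}F^p_{\alpha,t}$. It is a compact $j$-ary set, contained in
$C^p_{\alpha,t}$ for every $p\in G$. By (1), these sets cover $X$. By (2),
for each $t$ the sets $K_{\alpha,t}$, for $\alpha<\nu$, are pairwise
disjoint. Since $\nu<\mathfrak m_i$, Lemma \ref{merge} shows that
$\bigcup_\alpha K_{\alpha,t}$ is a countable union of $ij$-ary sets. Hence
$X$ is a countable union of $k$-ary sets.
\end{proof}

\begin{corollary}\label{nec}
If $\mathfrak m_k=\mathfrak n_k$ for all $k\ge2$, then
$\langle\mathfrak m_k:2\le k<\omega\rangle$ is admissible.
\end{corollary}

\begin{proof}
Apply Proposition \ref{cof}, and Theorem \ref{bound} with
$\lambda=\mathfrak m_k$.
\end{proof}

\section{Labelled iterations and preserving $\mathfrak n_k\le\lambda$}

We now set up the iterations. It will be important that the underlying set
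of each iterand lies in the ground model, although its ordering need not.

\begin{definition}
A \emph{labelled iteration} is a finite support iteration
$\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\delta\rangle$ of ccc posets,
with limit $\mathbb P_\delta$, together with the following data for each
$\xi<\delta$:
\begin{enumerate}
\item a ground model set $Q_\xi$, which is forced to be the underlying set
of $\dot{\mathbb Q}_\xi$;
\item an integer $w(\xi)\ge1$;
\item a $\mathbb P_\xi$-name $\dot c_\xi$ for a $w(\xi)$-linking of
$\dot{\mathbb Q}_\xi$.
\end{enumerate}
A condition $p$ is \emph{determined} if it is a finite function such that,
for each $\xi\in\dom(p)$, the value $p(\xi)$ is an element of $Q_\xi$ and
$p\rest\xi$ decides $\dot c_\xi(p(\xi))$. The decided value is the
\emph{label} of $p$ at $\xi$.
\end{definition}

Every function into $\omega$ is a $1$-linking, so $w(\xi)=1$ places no
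restriction on the iterand. Determined conditions are dense, by induction on
the largest member $\xi$ of the support. Indeed, extend $p\rest\xi$ to decide
$p(\xi)$ and its image under $\dot c_\xi$, and then extend it to a determined
condition of $\mathbb P_\xi$. In the same way we can put any given
coordinate into the domain.

\begin{lemma}\label{join}
Let $p_0,\dots,p_k$ be determined conditions. Suppose that, for each $\xi$,
those $p_l$ with $\xi\in\dom(p_l)$ have the same label at $\xi$ and take at
most $w(\xi)$ distinct values there. Then $p_0,\dots,p_k$ have a common
extension.
\end{lemma}

\begin{proof}
Define $q$ by recursion on the finite set $\bigcup_l\dom(p_l)$. Suppose that
$q\rest\xi$ extends every $p_l\rest\xi$. Then it forces that the values
$p_l(\xi)$ lie in one fibre of $\dot c_\xi$. There are at most $w(\xi)$ of
them, so they are forced to have a common lower bound. Let $q(\xi)$ be a
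name for one.
\end{proof}

Call $\gamma<\delta$ a \emph{$k$-Cohen stage} if $\dot{\mathbb Q}_\gamma$ is
$(k+1)^{<\omega}$, ordered by extension, and $\dot c_\gamma$ is the constant
function $0$. We denote the generic real at such a stage by $\dot x_\gamma$.
The next result is the heart of the paper.

\begin{theorem}\label{preserve}
Let $k\ge2$, and let $\lambda$ be a cardinal with
$\nu=\cf(\lambda)>\omega$. Suppose that a labelled iteration has a set
$\Gamma$ of $\lambda$ many $k$-Cohen stages, and that one of the following
holds.
\begin{enumerate}
\item[(R)] $\lambda$ is regular, and each $\xi<\delta$ satisfies $w(\xi)>k$
or $|Q_\xi|<\lambda$.
\item[(S)] $\lambda$ is singular, and there are integers $i\le j$ with
$k<ij$ and a cardinal $\lambda'<\lambda$ such that each $\xi<\delta$
satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $w(\xi)>k$;
\item[(b)] $w(\xi)\ge j$ and $|Q_\xi|<\lambda$;
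\item[(c)] $w(\xi)\ge i$ and $|Q_\xi|\le\lambda'$;
\item[(d)] $|Q_\xi|<\nu$.
\end{enumerate}
\end{enumerate}
Then $\mathbb P_\delta$ forces that $\{\dot x_\gamma:\gamma\in\Gamma\}$ is
not a countable union of $k$-ary sets. In particular, it forces
$\mathfrak n_k\le\lambda$.
\end{theorem}

\begin{proof}
Suppose that $p$ forces that the $k$-ary sets $\dot Y_n$, for $n<\omega$,
cover $\{\dot x_\gamma:\gamma\in\Gamma\}$. For each $\gamma\in\Gamma$, choose
a determined $p_\gamma\le p$ with $\gamma\in\dom(p_\gamma)$, and an integer
$n_\gamma$, such that $p_\gamma\Vdash\dot x_\gamma\in\dot Y_{n_\gamma}$. Let
$s_\gamma=p_\gamma(\gamma)$. We will find distinct
$\gamma_0,\dots,\gamma_k\in\Gamma$ such that
\begin{enumerate}
\item[(i)] all the pairs $(n_{\gamma_l},s_{\gamma_l})$ equal one pair
$(n,s)$;
\item[(ii)] $\gamma_l\notin\dom(p_{\gamma_m})$ whenever $l\ne m$;
\item[(iii)] $p_{\gamma_0},\dots,p_{\gamma_k}$ satisfy the hypothesis of
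Lemma \ref{join}.
\end{enumerate}

This will suffice. Obtain $p'_l$ from $p_{\gamma_l}$ by replacing its value
$s$ at $\gamma_l$ with $s^\frown l$. Then $p'_l$ is a determined extension
of $p_{\gamma_l}$ with the same labels. By (ii) and (iii), Lemma \ref{join}
applies to $p'_0,\dots,p'_k$. A common extension forces that $\dot Y_n$
contains an extension of $s^\frown l$ for every $l\le k$. This is impossible,
as $\dot Y_n$ is forced to be $k$-ary.

Assume (R). By the $\Delta$-system lemma, there is $I\subset\Gamma$ of size
$\lambda$ such that the domains of the $p_\gamma$, for $\gamma\in I$, form a
$\Delta$-system with a root $R$ disjoint from $I$. By regularity, we may
assume that these conditions have the same pair $(n_\gamma,s_\gamma)$, the
same labels on $R$, and the same value at each $\xi\in R$ with
$|Q_\xi|<\lambda$. Any $k+1$ members of $I$ satisfy (i)--(iii).

Now assume (S). Fix an increasing sequence
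$\langle\chi_\alpha:\alpha<\nu\rangle$ of regular cardinals above $\nu$ and
$\lambda'$ that is cofinal in $\lambda$. Choose pairwise disjoint sets
$\Gamma_\alpha\subset\Gamma$ with $|\Gamma_\alpha|=\chi_\alpha$.

\smallskip
\noindent\emph{Thinning each block.} For each $\alpha<\nu$, the
$\Delta$-system lemma and the regularity of $\chi_\alpha$ give
$I_\alpha\subset\Gamma_\alpha$ of size $\chi_\alpha$ such that the
conditions $p_\gamma$, for $\gamma\in I_\alpha$, have the following
properties:
\begin{enumerate}
\item their domains form a $\Delta$-system with a root $R_\alpha$ disjoint
from $I_\alpha$;
\item they have the same pair $(n_\gamma,s_\gamma)$ and the same labels on
$R_\alpha$;
\item they have the same value at each $\xi\in R_\alpha$ with
$|Q_\xi|<\chi_\alpha$.
\end{enumerate}

\smallskip
\noindent\emph{Thinning the set of blocks.} The roots $R_\alpha$ are finite
and $\nu$ is regular and uncountable. So there is $J\subset\nu$ of size $\nu$
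such that
\begin{enumerate}
\setcounter{enumi}{3}
\item the sets $R_\alpha$, for $\alpha\in J$, form a $\Delta$-system with a
root $R$;
\item all the $p_\gamma$ with $\gamma\in\bigcup_{\alpha\in J}I_\alpha$ have
the same pair $(n_\gamma,s_\gamma)$ and the same labels on $R$;
\item all these conditions have the same value at each $\xi\in R$ with
$|Q_\xi|<\nu$.
\end{enumerate}
For (5) and (6) we use that, by (2) and (3), the data in question depend
only on $\alpha$ and have fewer than $\nu$ possible values. Since $R$ is
finite, we may discard an initial segment of $J$ and also assume that
\begin{enumerate}
\setcounter{enumi}{6}
\item $|Q_\xi|<\chi_\alpha$ whenever $\alpha\in J$, $\xi\in R$ and
$|Q_\xi|<\lambda$.
\end{enumerate}

\smallskip
\noindent\emph{Choosing the conditions.} Fix $J_0\subset J$ of size $i$. As
$k+1\le ij$, we can choose $\alpha_0,\dots,\alpha_k\in J_0$ with no ordinal
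listed more than $j$ times. Put $R^*=\bigcup_{\alpha\in J_0}R_\alpha$. By (1),
a given finite set meets $\dom(p_\gamma)\setminus R_\alpha$ for only finitely
many $\gamma\in I_\alpha$. We can therefore choose distinct
$\gamma_l\in I_{\alpha_l}$, one after another, so that the sets
\[
E_l=\dom(p_{\gamma_l})\setminus R_{\alpha_l}\qquad(l\le k)
\]
are pairwise disjoint and disjoint from $R^*$. Clause (i) follows from (5).
Clause (ii) holds because $\gamma_l\in E_l$. To verify (iii), consider the
three possible positions of a coordinate $\xi$.

If $\xi\notin R^*$, then $\xi$ is in the domain of at most one of the chosen
conditions, and there is nothing to check.

Suppose that $\xi\in R_\alpha\setminus R$ with $\alpha\in J_0$. By (4) and
the choice of the $E_l$, only the chosen conditions from the block $I_\alpha$
have $\xi$ in their domain. They have the same label at $\xi$ by (2). Their
number is at most $j$ and at most $k+1$, which settles cases (a) and (b). In
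cases (c) and (d) we have $|Q_\xi|<\chi_\alpha$, so they take just one value
by (3).

Finally suppose that $\xi\in R$. The labels agree by (5). In case (a) there
are at most $k+1\le w(\xi)$ values. In cases (b) and (c) we have
$|Q_\xi|<\lambda$. By (7) and (3), conditions from the same block then agree
at $\xi$. Hence there are at most $i\le w(\xi)$ values. In case (d) there is
just one value by (6). This proves (iii).
\end{proof}

\section{Building the models}

Theorem \ref{preserve} requires no coordination between the iterands. We can
therefore use all sufficiently small posets of each kind, and obtain a
little more than was announced.

\begin{theorem}\label{main}
Let $\theta$ be a regular uncountable cardinal with
$\theta^{<\theta}=\theta$. Let $\langle\lambda_k:2\le k<\omega\rangle$ be an
admissible sequence of cardinals that are at most $\theta$. Let $\kappa$ be a
regular uncountable cardinal with $\kappa\le\cf(\lambda_k)$ for all $k$. Then
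there is a ccc poset that forces:
\begin{enumerate}
\item $\mathfrak m_k=\mathfrak n_k=\lambda_k$ for every $k\ge2$;
\item $\mathfrak m\ge\kappa$;
\item $\mathfrak p=\mathfrak c=\theta$, and for each $\mu<\theta$, $\MA_\mu$
holds for the posets that are $\sigma$-$l$-linked for all $l$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\lambda_1=\kappa$ and $\lambda_\infty=\theta$. For
$l\in\{1,2,\dots,\infty\}$, a \emph{task of kind $l$} is a poset whose
underlying set is an infinite cardinal $\mu<\lambda_l$, subject to the
following requirement.
\begin{itemize}
\item If $l=1$, the poset is ccc.
\item If $2\le l<\infty$, it comes with an $l$-linking.
\item If $l=\infty$, it comes with an $m$-linking for every $m<\omega$.
\end{itemize}
Since we allow preorders, a poset of size at most $\mu$ can be presented on
$\mu$ by repeating elements. For each $l$ and $\mu$ there is a trivial task,
in which all elements are equivalent.

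Choose pairwise disjoint sets $\Gamma_k\subset\theta$ of size $\lambda_k$,
for $k\ge2$, whose union has a complement of size $\theta$. We define a
finite support iteration of length $\theta$ in which each member of
$\Gamma_k$ is a $k$-Cohen stage. At each remaining stage $\xi$, a bookkeeping
function supplies a kind $l$, an infinite cardinal $\mu<\lambda_l$, and a
name from a stage not later than $\xi$. We force with the named object if it
is a task of kind $l$ on $\mu$ in $V^{\mathbb P_\xi}$, and with the trivial
task on $\mu$ otherwise. Thus $l$ and $Q_\xi=\mu$ are fixed in the ground
model.

Every $\mathbb P_\xi$ is ccc and has a dense subset of size at most $\theta$.
Since $\theta^{<\theta}=\theta$, there are at most $\theta$ nice names for
structures of the relevant sort. We arrange that each of them, with each
applicable $l$ and $\mu$, is supplied at cofinally many stages. Let $G$ be
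$\mathbb P_\theta$-generic. Counting names gives $\mathfrak c\le\theta$ in
$V[G]$.

Consider, in $V[G]$, a task of kind $l$ on $\mu$ and $\mu$ dense subsets of
it. By the ccc and the regularity of $\theta$, these objects belong to some
intermediate model. The property of being an $m$-linking is absolute. The ccc
passes down to intermediate models, because $\omega_1$ is preserved. So the
task is used at some later stage, and the generic filter of that stage meets
the given dense sets. By Lemma \ref{small}, we obtain
$\mathfrak m\ge\kappa$, $\mathfrak m_k\ge\lambda_k$ for all $k$, and the
instances of Martin's axiom in (3). These include $\MA_\mu$ for
$\sigma$-centered posets for all $\mu<\theta$, so
$\mathfrak p=\mathfrak c=\theta$.

By Corollary \ref{lower}, it remains to show that
$\mathfrak n_k\le\lambda_k$. Fix $k\ge2$ and label the iteration as follows.
At Cohen stages and stages of kind $1$, let $w(\xi)=1$ and use the constant
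function $0$. At stages of finite kind $l\ge2$, let $w(\xi)=l$ and use the
given $l$-linking. At stages of kind $\infty$, let $w(\xi)=k+1$ and use the
given $(k+1)$-linking. We apply Theorem \ref{preserve} with
$\lambda=\lambda_k$ and $\Gamma=\Gamma_k$.

Suppose that $\lambda$ is regular. Every stage with $w(\xi)\le k$ is a Cohen
stage or has kind at most $k$, and so has $|Q_\xi|<\lambda$. Thus (R) holds.

Suppose that $\lambda$ is singular, and put $\nu=\cf(\lambda)$. Let $i$ be
least with $\lambda_i>\nu$, and let $j$ be least with $\lambda_j=\lambda$.
Since $\lambda_1=\kappa\le\nu$, we have $2\le i\le j\le k$. Admissibility
gives $k<ij$. Put $\lambda'=\lambda_{j-1}<\lambda$. Then a stage of kind $l$
satisfies
\begin{itemize}
\item (a) if $l>k$,
\item (b) if $j\le l\le k$,
\item (c) if $i\le l<j$,
\item (d) if $l<i$, because then $|Q_\xi|<\lambda_l\le\nu$.
\end{itemize}
The Cohen stages satisfy (d). Thus (S) holds.

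In both cases $\mathfrak n_k\le\lambda_k$ in $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{one} and \ref{two}]
Ccc forcing preserves cofinalities, so the necessity of the conditions
follows from Proposition \ref{cof} and Corollary \ref{nec}. For sufficiency
in Theorem \ref{two}, apply Theorem \ref{main} with $\kappa=\aleph_1$ and
$\theta=(\sup_k\lambda_k)^+$. For Theorem \ref{one}, use the admissible
sequence with $\lambda_l=\aleph_1$ for $l<k$, $\lambda_k=\lambda$, and
$\lambda_l=\lambda^+$ for $l>k$.
\end{proof}

For example, each of the following is consistent relative to ZFC:
\begin{gather*}
\mathfrak m_2=\aleph_{\omega_1}<\mathfrak m_3=\mathfrak c
=\aleph_{\omega_1+1};\\
\MA_{\aleph_1}\ \text{ and }\
\mathfrak m_2=\mathfrak m_3=\aleph_{\omega_2}<\mathfrak m_4=\mathfrak c
=\aleph_{\omega_2+1};\\
\mathfrak m_k=\aleph_{\omega_k}\ \text{ for every }k\ge2 .
\end{gather*}
The same models settle the corresponding question about chain conditions.

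\begin{corollary}
In the model of Theorem \ref{main}, the least size of a $\sigma$-$k$-linked
poset that is not $\sigma$-centered is $\lambda_k$. In particular, this size
can be singular, of any uncountable cofinality.
\end{corollary}

\begin{proof}
Smaller posets are $\sigma$-centered by Lemma \ref{centered}. Let $X$ witness
$\mathfrak n_k=\lambda_k$. By the proof of Lemma \ref{merge}, the poset of
finite $k$-ary subsets of $X$ is $\sigma$-$k$-linked, and if it were
$\sigma$-centered then $X$ would be a countable union of $k$-ary sets.
\end{proof}

\section{Questions}

Theorem \ref{bound} restricts the cardinals $\mathfrak n_k$. We have not
shown that the same restriction applies to the $\mathfrak m_k$ themselves.

\begin{enumerate}
\item Is $\langle\mathfrak m_k:2\le k<\omega\rangle$ always admissible? In
particular, can $\mathfrak m_2=\mathfrak m_4$ be singular?
\item Can Martin's axiom for the posets that are $\sigma$-$l$-linked for all
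$l$ first fail at a singular cardinal?
\item Is $\mathfrak m=\mathfrak n_2=\aleph_{\omega_1}$ consistent?
\end{enumerate}

\end{document}
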